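\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A Short Proof of Efficient Implementation under Unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pram and Schipper (2025a) state that their dynamic elaboration VCG mechanisms implement, in conditionally dominant strategies, an outcome that is efficient at the agents' pooled awareness. I give a short proof of a corrected version of this theorem. A correction is needed because the printed statement is false: an agent may gain by raising awareness one stage late. If new awareness can be raised only in the first stage and reports go privately to the mediator, the conclusion holds in full generality, with the same transfers and the same truthful play. For the unmodified mechanism, the same proof shows that truth-telling is optimal against all opponents whose final reports react only to the final awareness level. It also yields a necessary and sufficient condition for the printed statement.
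\end{abstract}

\section{Introduction}

An efficient mechanism has to elicit what agents know. Under unawareness, it also has to elicit what they can conceive of. A bidder who has thought of a new use for an object may prefer to keep quiet about it, since her rivals would revise their values on hearing of it. Pram and Schipper (2025a), henceforth PS, meet this problem with a dynamic version of the Vickrey-Clarke-Groves (VCG) mechanisms. Agents report types, a mediator announces the awareness contained in the reports, and agents fill in the details they had missed. An agent who reveals the final awareness level ahead of everybody else earns a bonus. The main theorem of PS, their Theorem 1, asserts that truth-telling is conditionally dominant and leads to an efficient outcome at the pooled awareness level.

A proof faces two obstacles. The first is that a deviation can change both the final reports and the recipient of the bonus. PS deal with these effects together, in five cases that depend on the history and on the deviating report. I separate them. An agent's utility equals what she would get if she were sure to receive the bonus, minus a shortfall. The first term depends only on the final reports, so it poses a static problem. The shortfall depends only on who reported which awareness level when, and immediate disclosure minimizes it. Each comparison takes a few lines and is made once, for all stages and all deviations.

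The second obstacle is that opponents may react to a deviation. This one cannot be overcome in the mechanism as PS define it. An agent can withhold her awareness for one stage, reveal it in the next, and still collect the bonus. If an opponent's strategy responds to the delay with a lower bid, the delay pays. Thus \emph{the theorem is false as printed}, and I do not claim to prove it in that form. I prove three statements instead.
\begin{enumerate}
\item In the unmodified mechanism, truth-telling is conditionally optimal against all opponents whose final reports react only to the final awareness level. Truthful opponents are among them (Theorem~\ref{main}(a)).
\item If new awareness can be raised only in the first stage and reports are private, truth-telling is conditionally dominant against \emph{all} strategies (Theorem~\ref{main}(b)). This is the full conclusion of PS, with their transfers and no further assumption on the lattice, the types, or the valuations. The deadline removes only an option that truthful agents never use.
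\item The printed statement is true exactly when no agent's truthful VCG payoff depends on how her opponents elaborate their coarsest types (Proposition~\ref{exact}). So the short argument proves the printed statement in every instance in which it holds.
\end{enumerate}

Section~\ref{model} sets out the model, and Section~\ref{efficient} contains the theorem and its proof. Section~\ref{failure} gives the counterexample and the characterization. Section~\ref{discussion} concludes.

\subsection{Related Literature}

The model, the transfers, and the solution concept are those of PS, whose proof is the only earlier one I know. My comments refer to their arXiv version of April 2025. The extended abstract by Pram and Schipper (2025b) restates the theorem without proof. The framework builds on Heifetz, Meier, and Schipper (2006, 2013), and conditional dominance goes back to Shimoji and Watson (1998).

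The ingredients of my proof are also present in PS. They use the argument of Groves (1973) within an awareness level, the recursion for the bonus across levels, and the observation that tying for first place is no worse than coming second. What I add is the decomposition that applies each of these once, and the treatment of opponents' reactions. That transfers can deter misreports which are possible in only one direction is the theme of Kr\"ahmer and Strausz (2025). See Green and Laffont (1986) for type-dependent message sets.

It is well known that a dynamic version of a strategy-proof rule can lose dominance once participants can react to each other, and that limiting what they observe can restore it. See Ausubel (2004) for ascending auctions and Mackenzie and Zhou (2022) for menu mechanisms. My counterexample and my repair are instances of this principle. The point specific to unawareness is that private reports do not suffice, because the date of an announcement is itself something to react to.

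\section{Model}\label{model}

\subsection{Payoff Types with Unawareness}

Awareness levels form a finite lattice $(L,\trianglelefteq)$ with least element $\underline{\ell}$ and greatest element $\bar{\ell}$. I write $\triangleleft$ for the strict order. Each agent $i$ in a finite set $I$ has nonempty, pairwise disjoint type spaces $T_i^\ell$, $\ell\in L$. A type in $T_i^\ell$ has \emph{level} $\ell$. For $k\trianglelefteq\ell$ there is a surjective projection $r^\ell_k:T_i^\ell\to T_i^k$. Projections compose, and $r^\ell_\ell$ is the identity. A type \emph{elaborates} each of its projections, including itself. Let $\bm T^\ell:=\prod_{j}T_j^\ell$ and $\bm T^\ell_{-i}:=\prod_{j\ne i}T_j^\ell$. Projections act on profiles coordinatewise.

The physical outcomes available at level $\ell$ form a set $X_0^\ell$. An agent of type $t_i\in T_i^\ell$ has a value $v_i(x_0,t_i)$ for each outcome $x_0$ available at a level $k\trianglelefteq\ell$. Her utility is this value plus the transfer she receives.

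\begin{definition}
An outcome function $f_0$ is \emph{utilitarian ex-post efficient} if, for all $\ell\in L$ and $\bm t\in\bm T^\ell$, the outcome $f_0(\bm t)$ maximizes $\sum_j v_j(\cdot,t_j)$ over $X_0^\ell$.
\end{definition}

\subsection{Dynamic Direct Elaboration Mechanisms}

In the \emph{$\ell$-partial game}, nature draws a profile $\bm t\in\bm T^\ell$ and an initial awareness level $\ell_j\trianglelefteq\ell$ for each agent $j$. While $j$ has awareness $k$, she perceives her type as $r^\ell_k(t_j)$ and can report only types of level at most $k$. The actual game is the $\bar\ell$-partial game. An agent with awareness $\ell$ thinks that she is playing the $\ell$-partial game.

\begin{definition}[Dynamic Direct Elaboration Mechanism]
At each stage $n=1,2,\dots$ the agents simultaneously report types. The mediator then announces the join $\alpha^n$ of the levels of these reports, and each agent $j$'s awareness becomes $\ell_j\vee\alpha^n$. A report at stage $n>1$ must elaborate the agent's previous report and have level at least $\alpha^{n-1}$. The mechanism stops when a profile $\bm s$ is reported twice in a row, and it selects $f_0(\bm s)$.

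The mechanism has a \emph{deadline} if ``at least $\alpha^{n-1}$'' is replaced by ``exactly $\alpha^{n-1}$.''
\end{definition}

The mechanism of PS is the one without a deadline. A \emph{play} $z$ is a complete sequence of reported profiles. Levels never fall, and a report can change only by rising in level, so every play is finite. The reports in the last profile all have the same level, the \emph{final level}. In the $\ell$-partial game, all reports and announcements have level at most $\ell$, by induction on the stage.

An information set of an agent records her perceived types up to the current stage, her earlier reports, and the earlier announcements. Reports are \emph{private} if it records nothing else, and \emph{public} if it also records the earlier reports of the others.\footnote{PS write information sets with entire profiles of reports, but say in a footnote that the private version is the more accurate one. I cover both. I also let agents remember their earlier perceived types, so that the strategies consistent with an information set are the continuation strategies from it, as in the verbal account of PS. The counterexamples below concern deviations from the first stage and do not depend on this.} A strategy assigns an admissible report to each information set. The \emph{truth-telling strategy} $\sigma_i^*$ reports the currently perceived type wherever this is admissible. An agent who follows it reveals $\ell_i$ at stage 1, so at each stage $n>1$ her awareness is $\alpha^{n-1}$. Hence she can always continue to tell the truth, with or without a deadline.

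Agent $i$ receives a transfer $f_i(z)$. Her utility from a play $z$ with final profile $\bm s$ is $u_i(z,t_i):=v_i(f_0(\bm s),t_i)+f_i(z)$.

\begin{definition}\label{dominance}
Truth-telling is \emph{conditionally optimal} for $i$ against a profile $\bm\sigma_{-i}$ of opponents' strategies if the following holds. Take any information set $h_i$, with perceived type $t_i\in T_i^\ell$, and any move of nature in the $\ell$-partial game after which $(\sigma_i^*,\bm\sigma_{-i})$ reaches $h_i$. Let $z$ be the resulting play, and let $z'$ be the play when $i$ switches at $h_i$ to any other strategy. Then $u_i(z,t_i)\ge u_i(z',t_i)$.

Truth-telling is \emph{conditionally dominant} if it is conditionally optimal for every $i$ against every $\bm\sigma_{-i}$.
\end{definition}

\begin{definition}
A profile $\bm\sigma_{-i}$ is \emph{path independent} if, for each move of nature, any two plays against $\bm\sigma_{-i}$ with the same final level have the same final reports of the agents $j\neq i$.
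\end{definition}

Truth-telling opponents are path independent, since at final level $k$ they end by reporting $r^\ell_k(\bm t_{-i})$.

\section{Efficient Implementation}\label{efficient}

Fix a utilitarian ex-post efficient $f_0$ and arbitrary functions $y_i^k:\bm T_{-i}^k\to\mathbb R$. For $\bm s\in\bm T^k$ and $\bm t\in\bm T^\ell$ with $k\trianglelefteq\ell$, let
\[
g_i(\bm s,t_i):=v_i(f_0(\bm s),t_i)+\sum_{j\ne i}v_j(f_0(\bm s),s_j)+y_i^k(\bm s_{-i}),
\qquad G_i(\bm t):=g_i(\bm t,t_i).
\]
So $g_i$ is the ordinary VCG payoff of type $t_i$ at the reports $\bm s$, and $G_i$ is this payoff when her own report is true. Define the \emph{bonus} by $m_i(\underline\ell):=0$ and, for $\ell\neq\underline\ell$,
\begin{equation}\label{bonus}
m_i(\ell):=\max\Big\{0,\ \sup_{k\triangleleft\ell,\ \bm s\in\bm T^k,\ \bm t\in\bm T^\ell}\big(m_i(k)+g_i(\bm s,t_i)-G_i(\bm t)\big)\Big\}.
\end{equation}
PS write a maximum in place of the supremum. I need only that it is finite, so that the transfers are defined. Call an agent the \emph{discloser} of a play if she reports a type of the final level strictly before every other agent does. A play has at most one discloser.

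\begin{definition}[Dynamic Elaboration VCG Mechanism]
After a play $z$ with final profile $\bm s\in\bm T^k$, agent $i$ receives
\[
f_i(z):=\sum_{j\ne i}v_j(f_0(\bm s),s_j)+y_i^k(\bm s_{-i})+a_i(z),
\]
where
\[
a_i(z):=\begin{cases}
m_i(k)&\text{if $i$ is the discloser,}\\
-m_j(k)/(|I|-1)&\text{if $j\ne i$ is the discloser,}\\
0&\text{if there is no discloser.}
\end{cases}
\]
\end{definition}

These are the transfers of PS, unchanged.

\begin{theorem}\label{main}
In a dynamic elaboration VCG mechanism, truth-telling by all agents selects, within three stages, the efficient outcome for their true types at the pooled awareness level $\bigvee_j\ell_j$. Moreover:
\begin{enumerate}
\item[(a)] With or without a deadline, and with private or public reports, truth-telling is conditionally optimal against every path independent profile.
\item[(b)] With a deadline and private reports, truth-telling is conditionally dominant.
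\end{enumerate}
\end{theorem}

\noindent\textsc{Proof.}
If nature draws $\bm t\in\bm T^{\bar\ell}$ and all agents tell the truth, then $\alpha^1=\bigvee_j\ell_j$. They report $r^{\bar\ell}_{\alpha^1}(\bm t)$ at stage 2 and, unless the mechanism has stopped, again at stage 3. This proves the first claim.

Take $i$, $\bm\sigma_{-i}$, $h_i$, $t_i\in T_i^\ell$, $z$, and $z'$ as in Definition~\ref{dominance}, and let $n$ be the stage of $h_i$. The two plays agree before stage $n$, and they agree in the opponents' reports at stage $n$. All reports have level at most $\ell$, and in $z$ agent $i$ reports $t_i$ at stage $n$. So $z$ ends at a profile $\bm s=(t_i,\bm s_{-i})\in\bm T^\ell$, while $z'$ ends at some $\bm s'\in\bm T^k$ with $k\trianglelefteq\ell$. Add and subtract the bonus:
\begin{equation}\label{split}
u_i(z,t_i)=\big[G_i(\bm s)+m_i(\ell)\big]-d,
\qquad
u_i(z',t_i)=\big[g_i(\bm s',t_i)+m_i(k)\big]-d'.
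\end{equation}
The shortfalls $d:=m_i(\ell)-a_i(z)$ and $d':=m_i(k)-a_i(z')$ are nonnegative, because all bonuses are.

\emph{The shortfalls satisfy $d\le d'$.} If a type of level $\ell$ was reported before stage $n$, both plays end at level $\ell$ with the same discloser or with none, so $d=d'$. Otherwise $i$ is first to report level $\ell$ in $z$. If she is alone in this, $d=0$. If she ties with an opponent, $d=m_i(\ell)$. That opponent's report also occurs in $z'$, so $k=\ell$, $i$ is not the discloser of $z'$, and $d'\ge m_i(\ell)$.

\emph{The brackets.} If $k\triangleleft\ell$, the second bracket in \eqref{split} is at most the first, by \eqref{bonus}. If $k=\ell$, efficiency of $f_0$ at $(t_i,\bm s'_{-i})$ gives $g_i(\bm s',t_i)\le G_i(t_i,\bm s'_{-i})$. Hence, whatever the opponents' strategies,
\begin{equation}\label{gain}
u_i(z',t_i)-u_i(z,t_i)\le
\begin{cases}
0&\text{if }k\triangleleft\ell,\\
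G_i(t_i,\bm s'_{-i})-G_i(t_i,\bm s_{-i})&\text{if }k=\ell.
\end{cases}
\end{equation}
Under path independence, $k=\ell$ implies $\bm s'_{-i}=\bm s_{-i}$. This proves (a).

With a deadline, the final level is $\alpha^1$ and the reports at stage 2 are final. With private reports, an opponent's information set at stage 2 is determined by her own strategy, the move of nature, and $\alpha^1$. So every $\bm\sigma_{-i}$ is path independent, and (b) follows from (a).\hfill$\Box$

\section{Failure of Dominance without a Deadline}\label{failure}

Inequality \eqref{gain} leaves one way to profit from a deviation, which is to reach the same final level with different reports of the opponents. Without a deadline this can happen, whether reports are private or public.

\medskip
\noindent\textbf{Example 1} One object goes to one of two agents, and $L=\{\underline\ell,\bar\ell\}$. At level $\underline\ell$ each agent has a single type, written $\circ$. It values the object at 1 for agent 1 and at 0 for agent 2. At level $\bar\ell$, identify types with values and let $T_1^{\bar\ell}=\{1,2\}$ and $T_2^{\bar\ell}=\{0,3\}$. Not receiving the object is worth zero. Take the transfers of Clarke (1971), so that $y_i$ is minus the opponent's reported value. Then $G_1(t_1,t_2)=\max\{t_1-t_2,0\}$ at level $\bar\ell$, and $g_1((\circ,\circ),t_1)=t_1$. Hence $m_1(\bar\ell)=2$.

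Agent 1 has awareness $\bar\ell$ and value 2, and agent 2 has awareness $\underline\ell$. Agent 2's strategy is to report 3 if $\bar\ell$ is announced after stage 1, and 0 if it is first announced later. Agent 1 can tell the truth at once or wait for one stage:
\[
\begin{array}{|l|cccc|c|c|c|}\hline
&\text{Stage 1}&\text{Stage 2}&\text{Stage 3}&\text{Stage 4}&\text{Winner}&f_1&u_1\\ \hline
\text{Truth}&(2,\circ)&(2,3)&(2,3)& &2&2&2\\
\text{Delay}&(\circ,\circ)&(2,\circ)&(2,0)&(2,0)&1&2&4\\ \hline
\end{array}
\]
She is the discloser in both plays, and waiting is strictly better. So truth-telling is not conditionally dominant, contrary to Theorem 1 of PS.\hfill$\Box$

\medskip
The deviation belongs to Case 1b of the proof in PS. That case assumes that a play in which the agent understates her awareness ends at a strictly lower level. The assumption fails if she discloses later. The example is typical, as the next result shows.

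\begin{proposition}\label{exact}
In a dynamic elaboration VCG mechanism without a deadline, with private or public reports, truth-telling is conditionally dominant if and only if
\begin{equation}\label{neutral}
G_i(t_i,\bm s_{-i})=G_i(t_i,\bm s'_{-i})
\end{equation}
for all $i\in I$, $\ell\in L$, $t_i\in T_i^\ell$, and $\bm s_{-i},\bm s'_{-i}\in\bm T_{-i}^\ell$ with $r^\ell_{\underline\ell}(\bm s_{-i})=r^\ell_{\underline\ell}(\bm s'_{-i})$.
\end{proposition}

\noindent\textsc{Proof.}
``Only if'': Suppose that \eqref{neutral} fails, say with the right side larger. Then $\ell\ne\underline\ell$. In the $\ell$-partial game, let nature draw $(t_i,\bm s_{-i})$, awareness $\ell$ for $i$, and awareness $\underline\ell$ for all others. Let each $j\neq i$ report $r^\ell_{\underline\ell}(s_j)$ until $\ell$ is announced. She then reports $s_j$ if $\alpha^1=\ell$, and $s'_j$ otherwise. Truth-telling gives $i$ the utility $G_i(t_i,\bm s_{-i})+m_i(\ell)$. If she reports $r^\ell_{\underline\ell}(t_i)$ at stage 1 and $t_i$ from stage 2 on, she is still the discloser and obtains the larger utility $G_i(t_i,\bm s'_{-i})+m_i(\ell)$.

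``If'': In \eqref{gain}, the profiles $\bm s_{-i}$ and $\bm s'_{-i}$ elaborate the same first-stage reports, so they have the same projection to $\underline\ell$. By \eqref{neutral}, the bound is zero.\hfill$\Box$

\medskip
In Example 1, condition \eqref{neutral} requires $3+y_1^{\bar\ell}(3)=t_1+y_1^{\bar\ell}(0)$ for both $t_1=1$ and $t_1=2$. So no choice of the functions $y_i^k$ rescues the printed statement. The example also shows that Theorem~\ref{main}(b) needs private reports.

\medskip
\noindent\textbf{Example 1 (Continuation)} Let reports be public and transfers arbitrary, with or without a deadline. Let the unaware agent 2 answer a first-stage report of 1 with 0, and a first-stage report of 2 with 3. By efficiency, agent 1 wins the object if she reports 1 and loses it if she reports 2. Let $p_1$ and $p_2$ be her transfers in these two plays. Truth-telling requires $1+p_1\ge p_2$ for type 1 and $p_2\ge 2+p_1$ for type 2. These inequalities are incompatible.\hfill$\Box$

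\section{Discussion}\label{discussion}

The deadline costs nothing in terms of budget or participation. It only removes plays, it keeps all truthful ones, and it leaves the transfers unchanged. A mechanism that balances the budget, runs no deficit, or meets a participation constraint under truth-telling therefore continues to do so. In particular, the result of PS on the dynamic elaboration Clarke mechanism, their Theorem 2, holds with a deadline and private reports. I make no claim about their reverse auction, which uses different transfers.

A designer who wants to keep late disclosure admissible can use a fine instead of a deadline. Suppose that reports are private and that each $G_i$ is bounded. Whenever the final level $k$ differs from $\alpha^1$, charge every agent $i$ the amount $\sup_{\bm T^k}G_i-\inf_{\bm T^k}G_i$. Nobody is fined if all tell the truth. To check conditional dominance, return to the proof of Theorem~\ref{main}. If $n>1$, then $\alpha^{n-1}=\ell$ and the reports at stage $n$ are final. So $\bm s'_{-i}=\bm s_{-i}$, and the two plays carry the same fine. If $n=1$, then $z$ carries no fine. By \eqref{gain}, $z'$ can be better only if $k=\ell$ and $\bm s'_{-i}\ne\bm s_{-i}$. In that case its first announcement is not $\ell$, since otherwise the opponents would make the same final reports at stage 2 as in $z$. So $z'$ is fined, by at least the bound in \eqref{gain}. Unlike the deadline, the fine may produce a budget surplus after untruthful play.

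\begin{thebibliography}{99}

\bibitem{Ausubel} Ausubel, L. M. (2004): ``An Efficient Ascending-Bid Auction for Multiple Objects,'' \emph{American Economic Review}, 94, 1452--1475.

\bibitem{Clarke} Clarke, E. H. (1971): ``Multipart Pricing of Public Goods,'' \emph{Public Choice}, 11, 17--33.

\bibitem{GL} Green, J. R., and J.-J. Laffont (1986): ``Partially Verifiable Information and Mechanism Design,'' \emph{Review of Economic Studies}, 53, 447--456.

\bibitem{Groves} Groves, T. (1973): ``Incentives in Teams,'' \emph{Econometrica}, 41, 617--631.

\bibitem{HMS06} Heifetz, A., M. Meier, and B. C. Schipper (2006): ``Interactive Unawareness,'' \emph{Journal of Economic Theory}, 130, 78--94.

\bibitem{HMS13} Heifetz, A., M. Meier, and B. C. Schipper (2013): ``Dynamic Unawareness and Rationalizable Behavior,'' \emph{Games and Economic Behavior}, 81, 50--68.

\bibitem{KS} Kr\"ahmer, D., and R. Strausz (2025): ``Unidirectional Incentive Compatibility,'' \emph{Journal of Economic Theory}, article 106051.

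\bibitem{MZ} Mackenzie, A., and Y. Zhou (2022): ``Menu Mechanisms,'' \emph{Journal of Economic Theory}, 204, article 105511.

\bibitem{PSa} Pram, K., and B. C. Schipper (2025a): ``Efficient Mechanisms under Unawareness,'' arXiv:2504.04382.

\bibitem{PSb} Pram, K., and B. C. Schipper (2025b): ``Mechanism Design under Unawareness: Extended Abstract,'' TARK 2025, arXiv:2511.22369.

\bibitem{SW} Shimoji, M., and J. Watson (1998): ``Conditional Dominance, Rationalizability, and Game Forms,'' \emph{Journal of Economic Theory}, 83, 161--195.

\end{thebibliography}

\end{document}
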